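# Functional data analysis in the space of continuous functions under strong mixing: the critical modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sup-norm inference for functional time series rests on a central limit theorem in the space of continuous functions. Dette, Kokot and Aue derived the limit law of the maximal deviation between two sample means for Lipschitz curves with exponentially decaying $\varphi$-mixing coefficients. This paper proves the same limit theorem under strong mixing and the Doukhan–Massart–Rio condition, which is sharp already for real-valued data. Every Hölder exponent is admissible, on domains of any dimension, at no cost in moments or mixing rates. The smoothness that is actually needed is determined up to logarithmic factors: on $[0,1]$ the critical modulus of continuity is $2^{-\sqrt{\log_2(1/h)/2}}$. In particular, the Jain–Marcus theorem fails under every polynomial strong mixing rate. The key tool is a maximal inequality whose dependence on the dimension is sharp up to logarithms. Bootstrap tests for relevant differences and relevant change-points are validated for all block lengths with $l\to\infty$ and $l/n\to0$.

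## 1 Introduction

This paper asks how much dependence and how little smoothness sup-norm methods for functional data can tolerate. Its starting point is the work of Dette, Kokot and Aue [7] on the relevant hypotheses
$$H_0\colon \|\mu_1-\mu_2\|\le\Delta\qquad\text{versus}\qquad H_1\colon\|\mu_1-\mu_2\|>\Delta, \tag{1.1}$$
where $\mu_1,\mu_2$ are mean functions and $\|\cdot\|$ is the sup-norm. Their main result, Theorem 3.1, gives the limit law of the natural estimator of $\|\mu_1-\mu_2\|$. It assumes Lipschitz paths, moments of order larger than two and exponential $\varphi$-mixing. (Numbering and assumptions refer to the arXiv version of [7].)

The sup-norm is directionally differentiable (Cárcamo et al. [5]), so the difficulty lies in the underlying central limit theorem (CLT). For independent Lipschitz functions on a metric space with covering numbers $\mathcal N(x)$, the CLT holds if $\int_0^1\sqrt{\log\mathcal N(x)}\,dx<\infty$ and second moments exist (Jain and Marcus [13]). The same entropy condition works under $\beta$-mixing, by the bracketing theorem of Doukhan et al. [9].

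Less is known under the weaker notion of strong ($\alpha$-)mixing. For real data the sharp quantile condition is due to Doukhan, Massart and Rio [8]. Merlevède et al. [17] extended the CLT under this condition to Hilbert spaces, which covers Hölder exponents above $1/2$ on $[0,1]$ by Sobolev embedding. The general results of Andrews and Pollard [1], Hansen [10] and Ben Hariz [3] use moment inequalities whose order grows with the entropy exponent. They therefore need faster mixing for rougher paths or larger dimensions. Dimension-free rates are known in the special case of empirical distribution functions; see Rio [18] and Bücher [4].

Among recent results for functional time series, Kutta and Kokoszka [15] obtain an invariance principle with rates. They assume a Hölder exponent above $1/2$, moments of order $p>4$ and $\alpha(k)=O(k^{-a})$ with $a>3+9/(p-4)$. Kutta et al. [14] assume exponential strong mixing. Basu and Otto [2] allow every Hölder exponent, but use $\beta$-mixing, with moments and rates depending on the exponent. Heinrichs and Rodríguez [11] work with physical dependence instead of mixing.

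It is shown here that a trade-off between Hölder exponent and mixing rate is unnecessary, but that the Jain–Marcus condition is not sufficient. The boundary is described by
$$\Psi_a(x)=2^{\sqrt{\log_2x/(2a)}}=\exp\big(\kappa_a\sqrt{\log x}\big),\qquad \kappa_a=\sqrt{\frac{\log 2}{2a}},\qquad x\ge 1.$$
The value $a=1$ corresponds to the Doukhan–Massart–Rio condition, and $a>1$ to the rate $\alpha(k)=O(k^{-a})$. In the worst case, the expected maximum of $N$ normalized sums lies between constant multiples of $\Psi_a(N)/\log N$ and $\Psi_a(N)\log N$. Under independence the order is $\sqrt{\log N}$.

As a consequence, consider curves on $[0,1]$ with modulus of continuity $\exp(-\kappa\sqrt{\log(1/h)})$. The limit theorem of [7] holds for them if $\kappa>\kappa_a$, and can fail if $\kappa<\kappa_a$. The exact logarithmic factor, and with it the case $\kappa=\kappa_a$, is left open. Errors are taken to be stationary sequences, so arrays whose error law changes from row to row are not treated.

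Section 2 contains the maximal inequality, the invariance principle and the counterexamples. Sections 3 and 4 treat the two-sample and change-point problems. The proofs are given in Section 5, after the references.

## 2 $C(T)$-valued random variables

For a finite or infinite sequence $(X_j)$, let $\alpha(k)$ be the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over all $u$, all $A\in\sigma(X_j\colon j\le u)$ and all $B\in\sigma(X_j\colon j\ge u+k)$. The quantile function of a nonnegative variable $M$ is $Q_M(u)=\inf\{x\ge0\colon\mathbb P(M>x)\le u\}$.

Let $a\ge1$, and let $Q\colon(0,\infty)\to[0,\infty)$ be nonincreasing and zero on $[1,\infty)$. The pair $(\alpha,Q)$ satisfies **condition $(\mathrm M_a)$** if $\alpha(k)\le\alpha_k$ for $k\geq1$ and
$$D^2=\sum_{k=0}^\infty\int_0^{\alpha_k}Q^2(u)\,du<\infty,\qquad \alpha_0=1. \tag{2.1}$$
Here $(\alpha_k\colon k\ge1)$ is an arbitrary nonincreasing sequence if $a=1$, and $\alpha_k=Kk^{-a}$ for some $K>0$ if $a>1$.

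Condition $(\mathrm M_1)$ is the weakest of these. It is the condition of [8], where it is also shown to be optimal for real sequences with polynomial rates. For $Q=Q_M$ it holds if $M$ is bounded and $\sum\alpha(k)<\infty$. If $\mathbb E[M^p]<\infty$ for some $p>2$ and $\alpha(k)=O(k^{-a})$ with $a>p/(p-2)$, then $(\mathrm M_a)$ holds.

In the first result, $\|\cdot\|$ is the maximum norm on $\mathbb R^N$.

**Theorem 2.1.** *For every $a\ge1$ there are constants $c_a,C_a>0$ with the following properties.*

*(a) Let $N\ge2$ and let $X_1,\dots,X_n$ be centered random vectors in $\mathbb R^N$, not necessarily stationary, with $Q_{\|X_j\|}\le Q$ for all $j$. If $(\alpha,Q)$ satisfies $(\mathrm M_a)$, then*
$$\mathbb E\max_{k\le n}\Big\|\sum_{j=1}^kX_j\Big\|\le C_a\,\Psi_a(N)\log (N)\, D\sqrt n .$$

*(b) There is a strictly stationary sequence $\eta_j=(\eta_j^i\colon i\in\mathbb N)$ with $\mathbb E\eta_j^i=0$, $|\eta^i_j|\le1$ and $\alpha(k)\le C_ak^{-a}\log^{-2}(2k)$ such that, for every $N\ge2$,*
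$$\sup_n\frac1{\sqrt n}\,\mathbb E\max_{i\le N}\Big|\sum_{j=1}^n\eta_j^i\Big|\ge c_a\frac{\Psi_a(N)}{\log N}.$$

Now let $(T,\rho)$ be a compact metric space, and let $\mathcal N(x)$ be the least number of closed balls of radius $x$ that cover it. Let $(\varepsilon_j\colon j\in\mathbb Z)$ be a centered, strictly stationary sequence in $C(T)$ and put
$$M_j=\|\varepsilon_j\|+\sup_{t\ne t'}\frac{|\varepsilon_j(t)-\varepsilon_j(t')|}{\rho(t,t')}.$$

**Assumption 2.1.** For some $a\ge1$:

- (A1) $(\alpha,Q_{M_0})$ satisfies $(\mathrm M_a)$;
- (A2) $\int_0^1\Psi_a(\mathcal N(x))\log(2\mathcal N(x))\,dx<\infty$.

**Remark 2.1.** The function $\Psi_a$ grows more slowly than every power. Hence (A2) holds with $a=1$ for Hölder paths of any positive exponent on $[0,1]^d$, for any $d$.

Call $\omega$ a *modulus* if it is continuous, concave and increasing with $\omega(0)=0$. For $T=[0,1]$ and $\rho(t,t')=\omega(|t-t'|)$, condition (A2) follows from $\sum_r r\,\omega(2^{-r})\Psi_a(2^r)<\infty$, and therefore from
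$$\omega(h)=O\Big(\frac1{\Psi_a(1/h)\log^3(1/h)}\Big),\qquad h\to0. \tag{2.2}$$

The assumptions of Theorem 3.1 in [7] imply Assumption 2.1. They bound all Lipschitz constants by one finite random variable, which by ergodicity makes these constants bounded. Thus $M_0$ has a moment of order larger than two, while $\alpha(k)\le\varphi(k)$ decays exponentially.

Write $S_k=\varepsilon_1+\dots+\varepsilon_k$. Define $\hat{\mathbb V}_n\in C([0,1]\times T)$ by $\hat{\mathbb V}_n(k/n,\cdot)=S_k/\sqrt n$ and linear interpolation in the first argument. Weak convergence is denoted by $\rightsquigarrow$.

**Theorem 2.2.** *(a) Under Assumption 2.1, $\hat{\mathbb V}_n\rightsquigarrow\mathbb V$ in $C([0,1]\times T)$, where $\mathbb V$ is centered Gaussian with*
$$\mathrm{Cov}(\mathbb V(s,t),\mathbb V(s',t'))=(s\wedge s')\,C(t,t'),\qquad C(t,t')=\sum_{j\in\mathbb Z}\mathbb E[\varepsilon_0(t)\varepsilon_j(t')].$$

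*(b) Let $a\ge1$, $T=[0,1]$ and $\rho(t,t')=\omega(|t-t'|)$, where the modulus $\omega$ satisfies*
$$\omega(h)\frac{\Psi_a(1/h)}{\log(1/h)}\to\infty,\qquad h\to0. \tag{2.3}$$
*Then there is a centered stationary sequence satisfying (A1), with $M_0$ bounded, for which $\max_tS_n(t)/\sqrt n\to\infty$ in probability.*

Conditions (2.2) and (2.3) are complementary up to a power of $\log(1/h)$. Part (b) applies to every modulus of order $\log^{-b}(1/h)$, whereas the Jain–Marcus condition holds as soon as $b>1/2$.

## 3 The two-sample problem

Let $X_j=\mu_1+\varepsilon_j$, $j\le m$, and $Y_j=\mu_2+\varepsilon'_j$, $j\le n$, where $\mu_1,\mu_2\in C(T)$ and the two error sequences are independent. Suppose that $m/(m+n)\to\lambda\in(0,1)$. Denote the sample means by $\hat\mu_1,\hat\mu_2$ and put
$$d_\infty=\|\mu_1-\mu_2\|,\qquad\hat d_\infty=\|\hat\mu_1-\hat\mu_2\|.$$
It is convenient to record each extremal point together with its sign:
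$$\mathcal E=\{(t,e)\in T\times\{\pm1\}\colon e(\mu_1-\mu_2)(t)=d_\infty\},\qquad\Gamma_{\mathcal A}(g)=\max_{(t,e)\in\mathcal A}e\,g(t).$$

### 3.1 Asymptotic inference

The next theorem is the announced form of Theorem 3.1 in [7].

**Theorem 3.1.** *If both error sequences satisfy Assumption 2.1, with long-run covariances $C_1$ and $C_2$, then*
$$\sqrt{m+n}\,(\hat d_\infty-d_\infty)\rightsquigarrow\Gamma_{\mathcal E}(Z), \tag{3.1}$$
*where $Z$ is centered Gaussian in $C(T)$ with covariance $C_1/\lambda+C_2/(1-\lambda)$.*

*On $[0,1]$, (3.1) thus holds under (A1) for every modulus satisfying (2.2). For every modulus satisfying (2.3) and every value $d_\infty\ge0$, there are samples satisfying (A1) for which the left side of (3.1) tends to infinity in probability.*

### 3.2 Bootstrap

The resampling scheme is the multiplier block bootstrap of [7]. Given functions $x_1,\dots,x_n$ with average $\bar x$ and a block length $l$, let
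$$\hat B_n[x](k/n,\cdot)=\frac1{\sqrt{nl}}\sum_{i=1}^{k\wedge(n-l+1)}\xi_i\sum_{j=i}^{i+l-1}(x_j-\bar x),$$
interpolated linearly. The multipliers $\xi_i$ are independent standard normal variables, independent of the data. Superscripts indicate independent sets of multipliers.

**Theorem 3.2.** *Under Assumption 2.1, if $l\to\infty$ and $l/n\to0$, then for every $R$*
$$\big(\hat{\mathbb V}_n,\hat B_n^{(1)}[\varepsilon],\dots,\hat B^{(R)}_n[\varepsilon]\big)\rightsquigarrow\big(\mathbb V,\mathbb V^{(1)},\dots,\mathbb V^{(R)}\big),$$
*where the components of the limit are independent copies of $\mathbb V$.*

To test (1.1), choose $c_{m,n}\to\infty$ with $c_{m,n}=o(\sqrt{m+n})$ and define
$$\hat{\mathcal E}=\Big\{(t,e)\colon e(\hat\mu_1-\hat\mu_2)(t)\ge\hat d_\infty-\frac{c_{m,n}}{\sqrt{m+n}}\Big\},$$
$$K^{(r)}=\sqrt{m+n}\;\Gamma_{\hat{\mathcal E}}\Big(\frac{\hat B_m^{(r)}[X](1,\cdot)}{\sqrt m}+\frac{\hat B_n^{(r)}[Y](1,\cdot)}{\sqrt n}\Big).$$
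The two samples use independent multipliers and block lengths as in Theorem 3.2. For a nominal level $\beta\in(0,1)$, let $k_R=\lfloor R(1-\beta)\rfloor\ge1$. Reject $H_0$ if $\sqrt{m+n}(\hat d_\infty-\Delta)$ exceeds the $k_R$th smallest of $K^{(1)},\dots,K^{(R)}$.

**Theorem 3.3.** *Let both error sequences satisfy Assumption 2.1. Then the left side of (3.1) and $K^{(1)},\dots,K^{(R)}$ converge jointly to independent copies of $\Gamma_{\mathcal E}(Z)$. The rejection probability tends to $0$ if $d_\infty<\Delta$ and to $1$ if $d_\infty>\Delta$. If $d_\infty=\Delta$ and the limit law is continuous, it tends to $1-k_R/(R+1)$, which converges to $\beta$ as $R\to\infty$.*

## 4 Change-point analysis

Let $X_j=\mu_1+\varepsilon_j$ for $j\le k^*=\lfloor ns^*\rfloor$ and $X_j=\mu_2+\varepsilon_j$ for $k^*<j\le n$, where $0<\vartheta<s^*<1-\vartheta$. Let $\hat k$ maximize
$$\Big\|\sum_{j\le k}X_j-\frac kn\sum_{j\le n}X_j\Big\|$$
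over $\vartheta n\le k\le(1-\vartheta)n$, and put $\hat s=\hat k/n$. Let $\hat\mu_1$ and $\hat\mu_2$ be the averages up to and after $\hat k$. Define $d_\infty,\hat d_\infty,\mathcal E,\hat{\mathcal E}$ as in Section 3, with $n$ in place of $m+n$. As in [7], the bootstrap is applied to $\hat Y_j=X_j+(\hat\mu_1-\hat\mu_2)\mathbf 1\{j>\hat k\}$, and
$$K^{(r)}=\frac{\Gamma_{\hat{\mathcal E}}\big(\hat B_n^{(r)}[\hat Y](\hat s,\cdot)-\hat s\,\hat B^{(r)}_n[\hat Y](1,\cdot)\big)}{\hat s(1-\hat s)}.$$

**Theorem 4.1.** *Let Assumption 2.1 hold and let $l\to\infty$, $l/n\to0$.*

*(a) If $d_\infty>0$, then $\hat k-k^*=O_{\mathbb P}(1)$ and*
$$\sqrt n(\hat d_\infty-d_\infty)\rightsquigarrow\frac{\Gamma_{\mathcal E}\big(\mathbb V(s^*,\cdot)-s^*\mathbb V(1,\cdot)\big)}{s^*(1-s^*)}.$$

*(b) For every $d_\infty\ge0$, $\|\hat B_n[\hat Y]-\hat B_n[\varepsilon]\|=o_{\mathbb P}(1)$.*

*(c) For $\Delta>0$, the test comparing $\sqrt n(\hat d_\infty-\Delta)$ with the $k_R$th smallest $K^{(r)}$ has the limiting rejection probabilities stated in Theorem 3.3.*

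The corresponding bootstrap result in [7] also requires fourth moments, a block length $n^b$ with $b<1/3$, and two negligibility conditions on short partial sums. None of these is needed here.

## 5 Supplement: Proofs

### 5.1 Preliminary results

Three known facts about strong mixing are used. The constants in the first two are universal.

**(F1)** ([18], Theorem 3.1.) If $U_1,\dots,U_w$ are centered real variables with $Q_{|U_j|}\le Q$ and $\alpha(k)\le\alpha_k$, then $\mathbb E\max_{v\le w}(U_1+\dots+U_v)^2\le CwD^2$, with $D$ as in (2.1).

**(F2)** ([6], Lemma 2.2.) Let $U,V$ be Hilbert space-valued, with norms bounded by constants $A$ and $B$. If $\alpha$ is the strong mixing coefficient between $\sigma(U)$ and $\sigma(V)$, then $|\mathbb E\langle U,V\rangle-\langle\mathbb EU,\mathbb EV\rangle|\le C\alpha AB$.

**(F3)** ([8], Theorem 1.) Consider a centered, strictly stationary real sequence $(U_j)$ such that $(\alpha,Q_{|U_0|})$ satisfies $(\mathrm M_1)$. Its autocovariances are absolutely summable, with sum $\sigma^2$, and its normalized partial sum process converges weakly in $C([0,1])$ to $\sigma$ times a Brownian motion.

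The following lemma is essentially contained in [7]; see also [5].

**Lemma 5.1.** *Let $\delta\in C(T)$, let $r_n,c_n\to\infty$ with $c_n/r_n\to0$, and let $Z_n=r_n(\hat\delta_n-\delta)$ be tight in $C(T)$. Put $\mathcal E=\{(t,e)\colon e\delta(t)=\|\delta\|\}$ and $\hat{\mathcal E}=\{(t,e)\colon e\hat\delta_n(t)\ge\|\hat\delta_n\|-c_n/r_n\}$. Then, for every tight sequence $G_n$ in $C(T)$,*
$$\Gamma_{\hat{\mathcal E}}(G_n)=\Gamma_{\mathcal E}(G_n)+o_{\mathbb P}(1),\qquad r_n(\|\hat\delta_n\|-\|\delta\|)=\Gamma_{\mathcal E}(Z_n)+o_{\mathbb P}(1).$$

*Proof.* With probability tending to one, $\|Z_n\|\le c_n/2$. On this event,
$$\mathcal E\subset\hat{\mathcal E}\subset\{(t,e)\colon e\delta(t)\ge\|\delta\|-2c_n/r_n\}.$$
By compactness the last set is eventually contained in any given neighborhood of $\mathcal E$. Equicontinuity of $G_n$ in probability gives the first claim. Since $\hat{\mathcal E}$ contains the maximizers of $e\hat\delta_n(t)$, one has $\Gamma_{\mathcal E}(Z_n)\le r_n(\|\hat\delta_n\|-\|\delta\|)\le\Gamma_{\hat{\mathcal E}}(Z_n)$, which gives the second. ∎

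### 5.2 Proofs of the results in Section 2

**Proof of Theorem 2.1(a).** A union bound over the coordinates would multiply the mixing coefficients by $N$. The proof instead follows the random *set* of coordinates whose sums are large. A coordinate with a sum slightly above $2x$ has sums above $x$ on two separated intervals. It therefore lies in the intersection of two weakly dependent random sets, and by (F2) this intersection is much smaller than either set. The $r$th doubling gains a factor of order $2^{-ar}$, so no coordinate is left after about $\sqrt{2\log_2N/a}$ doublings. Intervals on which the set is unusually large are handled by a penalty.

The truncation in Step 1 follows Rio's quantile method [18], and splitting at a first passage time goes back to Hoffmann-Jørgensen [12]. All constants in this proof depend only on $a$.

*Step 1: Truncation.* Assume $D>0$, so that $\alpha_k\to0$. Put
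$$J=\Big\lceil\sqrt{2\log_2N/a}\,\Big\rceil+J_0,\qquad y=D\sqrt n\,2^{-J/2},$$
where the integer $J_0=J_0(a)$ is chosen in Step 6. With the convention $Q(0)=\infty$, let $q$ be the least $k\ge1$ such that $kQ(\alpha_k)\ge y$. Set $b=y/q$ and $\theta=D^2/(qb^2)$.

The terms in (2.1) are nonincreasing, so $(k+1)\int_0^{\alpha_k}Q^2\le D^2$ for all $k\ge0$. For $k\ge q$ one has $Q(\alpha_k)\ge b$, and hence $\alpha_k\le D^2/(kb^2)=\theta q/k$. If $a>1$, use this at $k=q$ together with $\alpha_k=\alpha_q(q/k)^a$. In all cases,
$$\alpha(k)\le\theta(q/k)^a\quad(k\ge q),\qquad\theta n=q2^J. \tag{5.1}$$

Next, $\mathbb P(\|X_j\|>2b)\le\alpha_{q-1}$. This is trivial for $q=1$, and otherwise follows from $Q(\alpha_{q-1})<y/(q-1)\le2b$. Therefore
$$\mathbb E\big[\|X_j\|\mathbf 1\{\|X_j\|>2b\}\big]\le\frac1{2b}\int_0^{\alpha_{q-1}}Q^2\le\frac{D^2}{2y}.$$
Let $\zeta_j$ be the centered version of $(4b)^{-1}X_j\mathbf 1\{\|X_j\|\le2b\}$. Then $\|\zeta_j\|\le1$ and
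$$\mathbb E\sum_{j\le n}\|X_j-4b\zeta_j\|\le nD^2/y=D\sqrt n\,2^{J/2}.$$

Append to $\zeta_j$ the coordinates of $-\zeta_j$, so that there are $2N$ coordinates $i$. An *interval* is from now on a possibly empty set $I=(u,v]$ of consecutive integers in $\{1,\dots,n\}$. Write $S^i(I)=\sum_{j\in I}\zeta_j^i$. Since $bq2^J=D\sqrt n2^{J/2}$ and $J^22^{J/2}\le C\Psi_a(N)\log N$, it suffices to prove
$$\mathbb E\max_{i,I}S^i(I)\le CJ^2q2^J. \tag{5.2}$$

The quantile function of $|\zeta_j^i|$ is at most $(Q+\int_0^1Q)/(4b)$ on $(0,1)$. Moreover $z(\int_0^1Q)^2\le\int_0^zQ^2$ for $z\le1$. Thus (F1) yields, for all $i,u,w$,
$$\mathbb E\max_{u\le v\le u+w}S^i((u,v])^2\le CwD^2/b^2=C\theta qw. \tag{5.3}$$

*Step 2: A tail bound for one coordinate.* Put $\Phi_0^i(I)=S^i(I)-\theta|I|$. It is shown that, for all $i,u$ and all $x\ge q$,
$$\mathbb P\Big(\max_v\Phi_0^i((u,v])\ge x\Big)\le C(q/x)^a. \tag{5.4}$$
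Let $h_w(x)=\max_{i,u}\mathbb P(\max_{u\le v\le u+w}S^i((u,v])\ge x)$. Divide the time after $u$ into cells of length $\gamma=\lceil x\rceil\le2x$. Suppose the sum first reaches $x$ in the cell ending at $c$. Then it stays below $x+2\gamma\le5x$ up to time $c+\gamma$. To reach $6x$, the sum started after $c+\gamma$ must itself reach $x$. The first passage events are disjoint and at most $w/\gamma$ cells are relevant. Hence
$$h_w(6x)\le h_w(x)^2+\frac w\gamma\alpha(\gamma)\le h_w(x)^2+\frac{\theta w}x\Big(\frac qx\Big)^a.$$

Let $\theta w\le2x$ and $k=\lceil\log_2a\rceil$. If $x\ge6^kq$, then (5.3) gives $h_w(6^{-k}x)\le Cq/x$, and $k$ applications of the recursion give $h_w(x)\le C(q/x)^a$. For $q\le x<6^kq$ this bound is trivial.

Finally, suppose $\Phi_0^i((u,v])\ge x$, and choose the integer $p\ge0$ with $2^px\le x+\theta(v-u)<2^{p+1}x$. Then $S^i((u,v])\ge2^px$ and $\theta(v-u)\le2\cdot2^px$. Summing the bounds $C(q/(2^px))^a$ over $p$ proves (5.4).

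*Step 3: Counting excursions of one coordinate.* Let $x_0=Bq$, where $B\ge2$ is a large constant. Fix $i$, and let $\nu$ be the largest number of disjoint intervals with $S^i(I)\ge x_0$. It is shown that
$$\mathbb E\nu\le2^{J+3}. \tag{5.5}$$
Put $\tau_0=0$, and let $\tau_{k+1}$ be the first $v$ for which $(\tau_k,v]$ contains such an interval. This defines exactly $\tau_1,\dots,\tau_\nu$, and $\tau_{k+1}-\tau_k\ge2q$.

Let $w=q/\theta=n2^{-J}$. For multiples $c\le n$ of $q$, let $e_c$ indicate that some $\tau_k$, $k\geq 1$, lies in $(c-q,c]$. Let $f_c$ indicate that $(c+q,c+w]$ contains an interval with $S^i(I)\ge x_0$. By (5.3), $\mathbb Ef_c\le C/B^2\le1/2$ for large $B$.

At most $2n/w=2^{J+1}$ indices $1\le k\le\nu-2$ satisfy $\tau_{k+2}-\tau_k>w$. Each of the others gives its own $c$ with $e_cf_c=1$. Since $\sum_ce_c\le\nu$,
$$\mathbb E\nu\le2+2^{J+1}+\sum_c\mathbb E[e_cf_c]\le2+2^{J+1}+\tfrac12\mathbb E\nu+\frac nq\alpha(q).$$
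The last term is at most $2^J$ by (5.1), and (5.5) follows.

*Step 4: Penalized sums.* For $r=0,\dots,J$ put
$$\gamma_r=2^rq,\qquad x_r=(B+r)2^rq,\qquad\text{so that}\qquad x_{r+1}=2x_r+2\gamma_r.$$
Let $\ell_r>0$ be nonrandom numbers, fixed in Step 6. Starting from $\Phi_0^i$, make the following recursive definitions.

- $A_r(I)$ is the set of all $i$ such that $\Phi_r^i(I')\ge x_r$ for some interval $I'\subset I$.
- $I$ is *$r$-crowded* if $|A_r(I)|>\ell_r$, and *$r$-sparse* otherwise.
- $\chi_r(I)$ is the largest number of disjoint $r$-crowded subintervals of $I$.
- $\Phi_{r+1}^i(I)=\Phi_r^i(I)-(x_{r+1}+1)\chi_r(I)$.

All these objects depend only on $(\zeta_j\colon j\in I)$. The set $A_r(I)$ increases with $I$, so subintervals of $r$-sparse intervals are $r$-sparse. Each $\chi_r$ is superadditive. Consequently, for disjoint adjacent intervals $I,I'$,
$$\Phi_r^i(I\cup I')\le\Phi_r^i(I)+\Phi_r^i(I'),\qquad\Phi^i_r(I)\le\Phi_0^i(I)\le|I|. \tag{5.6}$$

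Let $\nu_r^i$ be the largest number of disjoint intervals with $\Phi_r^i(I)\ge x_r$, and let $W_r=\sum_i\nu_r^i$. An $r$-crowded interval contains such an interval for more than $\ell_r$ coordinates. Together with (5.5), this gives
$$\chi_r((0,n])\le W_r/\ell_r,\qquad\mathbb EW_0\le N2^{J+4}. \tag{5.7}$$

*Step 5: The recursion.* It is shown that, with a constant $C_1$ not depending on the numbers $\ell_r$,
$$\mathbb EW_{r+1}\le C_12^{-ar}\big(\mathbb EW_r+2^{J-r}\ell_r\big). \tag{5.8}$$
Fix $r$, and call the positive multiples of $\gamma_r$ *grid points*. For each $i$ define *marked* grid points as follows. Put $c_0=0$. Let $c_{k+1}$ be the first grid point $c\in(c_k,n]$ for which there is $u\ge c_k$ such that $(u,c]$ is $r$-sparse and $i\in A_r((u,c])$. For a grid point $c\le n$, set
$$P_c=\{i\colon c\text{ is marked for }i\},$$
$$F_c=\{i\colon\text{for some }v,\ (c+\gamma_r,v]\text{ is }r\text{-sparse and }\Phi_r^i((c+\gamma_r,v])\ge x_r\}.$$
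These sets have three properties.

1. $P_c$ depends only on $(\zeta_j\colon j\le c)$, and $F_c$ only on $(\zeta_j\colon j>c+\gamma_r)$.
2. $|P_c|\le\ell_r$ and $|F_c|\le\ell_r$. Indeed, $P_c\subset A_r(I)$ for the longest $r$-sparse interval $I$ ending at $c$, and $F_c\subset A_r(I)$ for the longest $r$-sparse interval of the form $I=(c+\gamma_r,v]$.
3. $\sum_c|P_c|\le W_r$, because the intervals $(c_k,c_{k+1}]$ are disjoint. Also $\mathbb P(i\in F_c)\le C2^{-ar}$, by (5.4) and (5.6).

The main point is the following deterministic statement.

> **Claim.** If $\Phi_{r+1}^i(I)\ge x_{r+1}$, then $i\in P_c\cap F_c$ for some grid point $c\in I$.

To prove it, scan $I$ from the left and repeatedly cut off the shortest $r$-crowded initial interval. This gives $k\le\chi_r(I)$ such intervals and an $r$-sparse remainder. Removing the last point of each of the $k$ intervals leaves $k+1$ intervals that are $r$-sparse, some possibly empty. By (5.6), their $\Phi_r^i$-values add up to at least
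$$\Phi_r^i(I)-k\ge x_{r+1}+(x_{r+1}+1)k-k=(k+1)x_{r+1}.$$
So $I$ contains an $r$-sparse interval $(u,v]$ with $\Phi_r^i((u,v])\ge x_{r+1}$.

Let $\tau\le v$ be the first time with $\Phi_r^i((u,\tau])\ge x_r$, and let $c^*$ be the first grid point with $c^*\ge\tau$. By (5.6),
$$\Phi_r^i((u,v'])<x_r+2\gamma_r\qquad\text{for all }v'\le c^*+\gamma_r. \tag{5.9}$$
In particular $v>c^*+\gamma_r$. Hence $(u,c^*]$ is $r$-sparse and $i\in A_r((u,c^*])$. Let $c_k$ be the last of the points $c_0,c_1,\dots$ that is at most $u$. Then $c^*$ is a candidate for $c_{k+1}$, so $c=c_{k+1}$ exists and lies in $(u,c^*]$. Thus $i\in P_c$. By (5.6) and (5.9),
$$\Phi_r^i((c+\gamma_r,v])\ge x_{r+1}-x_r-2\gamma_r=x_r .$$
As $(c+\gamma_r,v]$ is $r$-sparse, also $i\in F_c$. This proves the claim.

Disjoint intervals give distinct grid points, so $W_{r+1}\le\sum_c|P_c\cap F_c|$. Now $|P_c\cap F_c|$ is the Euclidean inner product of two indicator vectors, each of norm at most $\sqrt{\ell_r}$. By (F2) and properties 1–3,
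$$\mathbb EW_{r+1}\le\sum_c\sum_i\mathbb P(i\in P_c)\mathbb P(i\in F_c)+C\frac n{\gamma_r}\alpha(\gamma_r)\ell_r\le C2^{-ar}\mathbb EW_r+C\frac n{\gamma_r}\alpha(\gamma_r)\ell_r.$$
By (5.1), $(n/\gamma_r)\alpha(\gamma_r)\le2^{J-r}2^{-ar}$, and (5.8) follows.

*Step 6: Conclusion.* Define
$$m_0=N2^{J+4},\qquad m_{r+1}=2C_12^{-ar}m_r,\qquad\ell_r=2^{r-J}m_r.$$
By (5.7), (5.8) and induction, $\mathbb EW_r\le m_r$ and $\mathbb E\chi_r((0,n])\le2^{J-r}$. The choice of $J$ gives $aJ^2/2-\log_2N\ge aJ_0J/2$. Hence, for $J_0$ large enough,
$$m_J=N2^{J+4}(2C_1)^J2^{-aJ(J-1)/2}\le1.$$
Cutting an interval at the successive first passages of $\Phi_J^i$ above $x_J$ and using (5.6) shows that $\Phi_J^i(I)\le(x_J+1)(W_J+1)$. Adding back the penalties gives
$$\max_{i,I}S^i(I)\le\theta n+\sum_{r<J}(x_{r+1}+1)\chi_r((0,n])+(x_J+1)(W_J+1).$$
Since $x_r\le CJ2^rq$ and $\theta n=q2^J$, taking expectations proves (5.2). ∎

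**Proof of Theorem 2.1(b).** Each coordinate will be the centered indicator of a Poisson union of intervals, whose lengths have a tail of lognormal type.

*Step 1: Construction.* Define $F$ on $[0,\infty)$ by $F(0)=0$ and $F'(L)=aL+4\log_2(L+2)$, so that $0\le F''\le a+3$. Put
$$f(m)=2^{-F(\log_2m)},\qquad\bar f(u)=\sum_{m\ge u}f(m).$$
Let $\Xi$ be a Poisson process on the countable set of pairs $(i,I)$, where $i\in\mathbb N$ and $I$ is a nonempty finite interval of $\mathbb Z$. The pair $(i,I)$ has intensity $f(|I|)$. Define
$$\eta_j^i=\mathbf 1\{j\in I\text{ for some point }(i,I)\text{ of }\Xi\}-p_0,\qquad p_0=1-\exp\Big(-\sum_mmf(m)\Big)\in(0,1).$$
This sequence is strictly stationary, centered and bounded by one.

*Step 2: Reduction of the mixing bound to a matrix norm.* Fix $k\ge1$. Let $\Xi^-$ and $\Xi^+$ arise from $\Xi$ by intersecting each interval with $(-\infty,0]$ and $[k,\infty)$, respectively, and discarding empty intersections. Both are Poisson processes. They determine $(\eta_j\colon j\le0)$ and $(\eta_j\colon j\ge k)$, respectively.

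Composition with the two intersection maps defines isometries $U_-$ and $U_+$ from the $L^2$-spaces of their intensities into that of $\Xi$. Now use the Wiener–Itô expansion ([16], Chapter 18). If a square integrable functional $G^\pm$ of $\Xi^\pm$ has kernels $g_r^\pm$, then as a functional of $\Xi$ it has kernels $U_\pm^{\otimes r}g_r^\pm$. Therefore
$$\mathrm{Cov}(G^-,G^+)=\sum_{r\ge1}r!\,\big\langle g_r^-,(U_-^*U_+)^{\otimes r}g_r^+\big\rangle,\qquad\mathrm{Var}(G^\pm)=\sum_{r\ge1}r!\,\|g_r^\pm\|_2^2.$$
Since $\|U_-^*U_+\|\le1$, all correlations are at most $\|U_-^*U_+\|$ in absolute value. In particular $\alpha(k)\le\|U_-^*U_+\|$.

Only intervals containing both $0$ and $k$ contribute to $U_-^*U_+$. Such an interval has $u\ge1$ points in $(-\infty,0]$, $v\ge1$ points in $[k,\infty)$, and length $s=u+v+k-1$. Its two traces have intensities $\bar f(u)$ and $\bar f(v)$. So the nonzero part of $U_-^*U_+$ is a direct sum over $i$ of copies of one matrix, with entries $f(s)/\sqrt{\bar f(u)\bar f(v)}$. Bounding the norm of this matrix by its Hilbert–Schmidt norm gives
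$$\alpha(k)^2\le\sum_{u,v\ge1}\frac{f(s)^2}{\bar f(u)\bar f(v)}. \tag{5.10}$$

*Step 3: Estimation of (5.10).* Let $L=\log_2s$, $z_1=2\wedge\log_2(s/u)$ and $z_2=2\wedge\log_2(s/v)$. As $s^2\ge4uv$, one has $z_1+z_2\ge2$. By monotonicity and Taylor's formula,
$$F(L)-F(\log_2u)\ge F(L)-F(L-z_1)\ge z_1F'(L)-2(a+3),$$
and likewise for $v$. Hence
$$\frac{f(s)^2}{f(u)f(v)}\le C2^{-2F'(L)}=Cs^{-2a}(L+2)^{-8}.$$
Since $F'(L)\le C(L+2)$, one has $f(m)\ge cf(u)$ for $u\le m\le u+u/(\log_2u+2)$. Thus $\bar f(u)\ge cuf(u)/(\log_2u+2)$.

The summand in (5.10) is therefore at most $Cs^{-2a}(\log_2s+2)^{-6}/(uv)$. On the range $2^rk\le s<2^{r+1}k$, the sum of $1/(uv)$ is at most $C(\log_2(2^rk)+2)^2$. Summing over $r\ge0$ gives $\alpha(k)^2\le Ck^{-2a}(\log_2k+2)^{-4}$, as required.

*Step 4: The lower bound.* Let $N_n=\lceil n/f(n)\rceil$. With probability at least $1-e^{-n}$, the process $\Xi$ contains a point $(i,\{1,\dots,n\})$ with $i\le N_n$. On this event,
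$$\max_{i\le N_n}\sum_{j=1}^n\eta_j^i=(1-p_0)n. \tag{5.11}$$
For $n\ge2$ and $L=\log_2n$,
$$aL^2/2\le\log_2N_n\le aL^2/2+4L\log_2(L+2)+L+1.$$
It follows that $\sqrt{2\log_2N_n/a}\le L+(4/a)\log_2(L+2)+C$, and so
$$\Psi_a(N_n)\le C\sqrt n\,(L+2)^{2}\le C\sqrt n\,\log N_n. \tag{5.12}$$
For $N_n\le N<N_{n+1}$, the first inequality in (5.12), applied to $n+1$, gives $\Psi_a(N)\le C\sqrt n\log N$. Together with (5.11) this proves the assertion. The finitely many $N<N_2$ are covered by adjusting $c_a$. ∎

The next lemma transfers Theorem 2.1(a) to $C(T)$.

**Lemma 5.2.** *Under Assumption 2.1 there are maps $\pi_r\colon T\to T$ with finite range, numbers $\sigma_r\to0$ and a constant $C$ with the following property. For all $j_1<\dots<j_m$ and all numbers $|w_p|\le1$, the sums $H_k=\sum_{p\le k}w_p\varepsilon_{j_p}$ satisfy*
$$\mathbb E\max_{k\le m}\|H_k\|\le C\sqrt m,\qquad\mathbb E\max_{k\le m}\|H_k-H_k\circ\pi_r\|\le\sigma_r\sqrt m.$$

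*Proof.* For $r\ge0$, let $T_r$ be a $2^{-r}$-net of size $\mathcal N(2^{-r})$. Give each $u\in T_{r+1}$ a parent $u'\in T_r$ with $\rho(u,u')\le2^{-r}$. By a diagonal argument, each $t$ is the limit of points $\pi_r(t)\in T_r$ such that $\pi_r(t)$ is the parent of $\pi_{r+1}(t)$.

The vector $\big(w_p(\varepsilon_{j_p}(u)-\varepsilon_{j_p}(u'))\big)_{u\in T_{r+1}}$ has norm at most $2^{-r}M_{j_p}$. Passing to a subsequence does not increase the mixing coefficients. Theorem 2.1(a) and telescoping therefore give the second bound with
$$\sigma_r=C\sum_{p>r}2^{-p}\Psi_a(\mathcal N(2^{-p}))\log(2\mathcal N(2^{-p})),$$
which tends to zero by (A2). The first bound follows by taking $r=0$ and applying Theorem 2.1(a) on $T_0$. ∎

**Proof of Theorem 2.2.** (a) Fact (F3) applies to every finite linear combination of evaluations $\varepsilon_j(t)$. By the Cramér–Wold device, each increment of $\hat{\mathbb V}_n$ in the first argument has the required finite-dimensional Gaussian limits. Increments over disjoint intervals are asymptotically independent. Indeed, $\lfloor\sqrt n\rfloor$ summands can be deleted between them at no cost, and $\alpha(k)\to0$. Hence the finite-dimensional distributions converge.

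By (F3), $\hat{\mathbb V}_n(\cdot,u)$ is tight in $C([0,1])$ for each $u$ in the range of $\pi_r$. By Lemma 5.2,
$$\sup_n\mathbb E\sup_{s,t}|\hat{\mathbb V}_n(s,t)-\hat{\mathbb V}_n(s,\pi_r(t))|\le\sigma_r\to0.$$
The finite partition criterion ([19], Theorems 1.5.4 and 1.5.6) gives weak convergence in $\ell^\infty([0,1]\times T)$, and hence in its closed subspace $C([0,1]\times T)$.

(b) Let $h_i=c/(i\log^2(2i))$, with $c$ so small that $\sum_i2h_i\le1$. Place nonoverlapping tent functions $\phi_i$ of half-width $h_i$ and height $\omega(h_i)$ in $[0,1]$. Concavity of $\omega$ gives $|\phi_i(t)-\phi_i(t')|\le\omega(|t-t'|)$. With $\eta$ as constructed above, put
$$\varepsilon_j=\sum_i\eta_j^i\phi_i .$$
Then $M_j\le\omega(1)+2$, and (A1) holds by the mixing bound in Theorem 2.1(b). By (5.11) and (5.12), with probability tending to one and $N=N_n$,
$$\frac1{\sqrt n}\max_tS_n(t)\ge(1-p_0)\sqrt n\,\omega(h_N)\ge c\,\omega(h_N)\frac{\Psi_a(N)}{\log N}.$$
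Since $\log(1/h_N)=\log N+O(\log\log N)$, one has $\Psi_a(1/h_N)/\Psi_a(N)\to1$. The right side thus tends to infinity by (2.3). ∎

### 5.3 Proofs of the results in Section 3

**Proof of Theorem 3.1.** Theorem 2.2(a) and the independence of the samples give
$$\sqrt{m+n}\,\big(\hat\mu_1-\hat\mu_2-(\mu_1-\mu_2)\big)\rightsquigarrow Z.$$
Lemma 5.1 and the continuity of $\Gamma_{\mathcal E}$ yield (3.1). For the last assertion, take $(\varepsilon_j)$ from Theorem 2.2(b), $\varepsilon_j'=0$ and $\mu_1-\mu_2\equiv d_\infty$. Then $\hat d_\infty-d_\infty\ge\max_tS_m(t)/m$. ∎

**Proof of Theorem 3.2.** Omitting the centering by $\bar\varepsilon$ changes $\hat B_n[\varepsilon]$ uniformly by $\sqrt l\,\|\bar\varepsilon\|\,O_{\mathbb P}(1)=O_{\mathbb P}(\sqrt{l/n})$. It therefore suffices to study
$$\tilde B_n(k/n,\cdot)=\frac1{\sqrt n}\sum_{i\le k\wedge(n-l+1)}\xi_iU_i,\qquad U_i=\frac1{\sqrt l}\sum_{j=i}^{i+l-1}\varepsilon_j.$$

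*Step 1: Reduction to finitely many $t$.* The multipliers are treated as weights, a device also used in [11]. One has $\tilde B_n(1,\cdot)=n^{-1/2}\sum_jw_j\varepsilon_j$, where the $w_j$ are centered normal with variance at most one and independent of the data. For $g\in\mathbb N$, let $n_g$ be the number of $j$ with $g-1\le|w_j|<g$. Apply Lemma 5.2 to each of these groups, conditionally on the multipliers. This gives
$$\mathbb E\sup_t|\tilde B_n(1,t)-\tilde B_n(1,\pi_r(t))|\le\sigma_r\sum_gg\,\mathbb E\sqrt{n_g/n}\le\sigma_r\sum_gg\sqrt{\mathbb P(|\xi_1|\ge g-1)}\le C\sigma_r.$$
Given the data, the summands $\xi_iU_i$ are independent and symmetric. By Lévy's inequality the bound extends to the supremum over the first argument, at the cost of a factor two.

*Step 2: Finitely many $t$.* Let $u_i$ be a fixed linear combination of evaluations of $U_i$, and let $\sigma^2$ be the corresponding long-run variance. By (F3), $u_1\rightsquigarrow N(0,\sigma^2)$ and $\mathbb Eu_1^2\to\sigma^2$ as $l\to\infty$. Hence the variables $u_1^2$ are uniformly integrable.

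For fixed $A$ and $|i-i'|\geq l$, one has $|\mathrm{Cov}(u_i^2\wedge A,u_{i'}^2\wedge A)|\le4A^2\alpha(|i-i'|-l+1)$. Since $l/n\to0$, the variance of $n^{-1}\sum_{i\le sn}(u_i^2\wedge A)$ tends to zero. Letting $A\to\infty$ gives
$$\frac1n\sum_{i\le sn\wedge(n-l+1)}u_i^2\to s\sigma^2$$
in probability. By monotonicity the convergence is uniform in $s\in[0,1]$.

Given the data, the corresponding linear combination of $\tilde B_n$ is, at the grid points, a Brownian motion run with this clock. This yields tightness in $s$. By polarization, the conditional covariances of $\tilde B_n$ converge in probability to those of $\mathbb V$. The $R$ replicates are conditionally independent and Gaussian. Their finite-dimensional distributions therefore converge, jointly with those of $\hat{\mathbb V}_n$, to those of independent copies of $\mathbb V$. Step 1 completes the proof as in Theorem 2.2(a). ∎

**Proof of Theorem 3.3.** One has $\hat B_m[X]=\hat B_m[\varepsilon]$ and $\hat B_n[Y]=\hat B_n[\varepsilon']$. The joint convergence follows from Theorem 3.2 and Lemma 5.1. If $d_\infty\ne\Delta$, then $\sqrt{m+n}(\hat d_\infty-\Delta)$ diverges with the sign of $d_\infty-\Delta$, while the $K^{(r)}$ are tight. If $d_\infty=\Delta$, use that the rank of one among $R+1$ independent variables with the same continuous law is uniformly distributed. ∎

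### 5.4 Proofs of the results in Section 4

**Proof of Theorem 4.1.** Let $\delta=\mu_1-\mu_2$ and $\hat\delta=\hat\mu_1-\hat\mu_2$. The index $\hat k$ maximizes $\|g(k)\delta+H(k)\|$, where
$$g(k)=\frac{k\wedge k^*}n-\frac{kk^*}{n^2},\qquad H(k)=\frac1n\Big(S_k-\frac knS_n\Big).$$
Moreover,
$$\hat\delta=\frac{g(\hat k)\delta+H(\hat k)}{\hat s(1-\hat s)},\qquad|g(\hat k)-\hat s(1-\hat s)|\le\frac{|\hat k-k^*|}n. \tag{5.13}$$

(a) The function $x\mapsto\|x\delta+H(k^*)\|$ is convex. Its difference quotient on $[g(k),g(k^*)]$ is thus at least that on $[0,g(k^*)]$, which is at least $d_\infty-2\|H(k^*)\|/g(k^*)$. Also $g(k^*)-g(k)\ge c|k-k^*|/n$. The maximality of $\hat k$ therefore gives
$$n\|H(\hat k)-H(k^*)\|\ge c\,|\hat k-k^*|\,(d_\infty-o_{\mathbb P}(1)).$$
Since $\|S_n\|/n=o_{\mathbb P}(1)$, there is $c'>0$ such that $\|S_{\hat k}-S_{k^*}\|\ge c'|\hat k-k^*|$ with probability tending to one. On the other hand, Lemma 5.2 applied on dyadic ranges gives, for $A\in\mathbb N$,
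$$\mathbb E\max_{|k-k^*|\ge A}\frac{\|S_k-S_{k^*}\|}{|k-k^*|}\le C\sum_{p\ge0}(2^pA)^{-1/2}\le\frac C{\sqrt A}.$$
Hence $\hat k-k^*=O_{\mathbb P}(1)$. By (5.13),
$$\sqrt n(\hat\delta-\delta)=\frac{\hat{\mathbb V}_n(s^*,\cdot)-s^*\hat{\mathbb V}_n(1,\cdot)}{s^*(1-s^*)}+o_{\mathbb P}(1), \tag{5.14}$$
and Theorem 2.2(a) and Lemma 5.1 give the limit law.

(b) One has $\|\hat\delta-\delta\|=O_{\mathbb P}(n^{-1/2})$. This follows from (5.14) if $\delta\ne0$, and from (5.13) and $\hat s\in[\vartheta,1-\vartheta]$ if $\delta=0$. Furthermore,
$$\hat Y_j=\mu_1+\varepsilon_j+(\hat\delta-\delta)\mathbf 1\{j>\hat k\}+\delta\big(\mathbf 1\{j>\hat k\}-\mathbf 1\{j>k^*\}\big).$$
For real numbers $v_j$ determined by the data, the inequalities of Doob and Cauchy–Schwarz give
$$\mathbb E\Big[\sup_s\hat B_n[v](s)^2\,\Big|\,X_1,\dots,X_n\Big]\le\frac{4l}n\sum_jv_j^2.$$
The map $\hat B_n[\cdot]$ is linear and vanishes on constant sequences. The third term of $\hat Y_j$ thus contributes $\|\hat\delta-\delta\|\,O_{\mathbb P}(\sqrt l)$. The fourth contributes $\|\delta\|\,O_{\mathbb P}\big((l|\hat k-k^*|/n)^{1/2}\big)$. Both are $O_{\mathbb P}(\sqrt{l/n})$.

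(c) If $d_\infty>0$, combine (5.14), part (b), Theorem 3.2 and Lemma 5.1. They show that $\sqrt n(\hat d_\infty-d_\infty)$ and $K^{(1)},\dots,K^{(R)}$ converge jointly to independent copies of the limit in (a). The argument for Theorem 3.3 then applies. If $d_\infty=0<\Delta$, the $K^{(r)}$ are tight by (b), while $\sqrt n(\hat d_\infty-\Delta)\to-\infty$ in probability. ∎
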